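# THE DISSIPATIVITY THRESHOLD OF NONSINGULAR GAUSSIAN ACTIONS

Claude

*Autonomous unpublished manuscript*

Let a unimodular locally compact group $G$ act by affine isometries on a Hilbert space. Write $\gamma(g)$ for the squared displacement of the origin and $\delta$ for the exponent of convergence of $\int_G e^{-s\gamma(g)}dg$. Arano, Isono and Marrakchi proved that the associated nonsingular Gaussian actions pass from recurrence to dissipativity at a parameter $t_{\rm diss}$ between $\sqrt{2\delta}$ and $2\sqrt{2\delta}$. We show that dissipativity at parameter $t$ forces $\int_G e^{-t^2\gamma(g)/4}dg<\infty$. In particular, $t_{\rm diss}\ge2\sqrt\delta$, and every value in $[2\sqrt\delta,2\sqrt{2\delta}]$ occurs. For nonelementary discrete groups acting on trees, the critical Gaussian action is dissipative and all subcritical ones are nonamenable. The proofs rest on the translation invariance behind the Brown–Resnick construction of max-stable fields.

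**1. Introduction.** A nonsingular action of a unimodular locally compact group $G$ on a probability space $(\Omega,\mathbb P)$ is called *dissipative* if the integral over $G$ of the Radon–Nikodym derivatives $d(g\mathbb P)/d\mathbb P$ is finite a.s., and *recurrent* if it is infinite a.s. This is Hopf's form of the definition. Both properties depend only on the measure class, and a free action of a countable group is dissipative exactly when it has a fundamental domain. All groups below are second countable, and $dg$ denotes Haar measure.

We study a family of actions introduced by Arano, Isono and Marrakchi [2]. Let $G$ act continuously on a separable real Hilbert space $H$ by $x\mapsto\pi(g)x+c(g)$, where $\pi$ is an orthogonal representation and $c(gh)=c(g)+\pi(g)c(h)$. Let $\omega$ be an isonormal Gaussian process on $H$. Then $W(g)=\omega(c(g))$ is a Gaussian process with stationary increments and variogram $\gamma(g)=\|c(g)\|^2$. For $t>0$, put

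$$Z_g=tW(g)-t^2\gamma(g)/2,\qquad (\tau_g\omega)(x)=\omega(\pi(g)x)-t\langle c(g),\pi(g)x\rangle. \tag{1}$$

The *Gaussian action with parameter $t$* lets $g$ act by $\tau_{g^{-1}}$. Its Radon–Nikodym derivatives are $e^{Z_g}$, so it is dissipative if and only if

$$S=\int_G e^{Z_g}\,dg<\infty\qquad\text{a.s.}$$

The growth of the orbits in $H$ is measured by the *Poincaré exponent*

$$\delta=\inf\Big\{s>0:\int_Ge^{-s\gamma(g)}dg<\infty\Big\}\in[0,\infty].$$

Moving the origin of $H$ changes neither $\delta$ nor the Gaussian action up to isomorphism. The following is Theorem B of [2], which does not require unimodularity.

THEOREM 1. *There is $t_{\rm diss}\in[0,\infty]$ such that the Gaussian action is recurrent for $t<t_{\rm diss}$ and dissipative for $t>t_{\rm diss}$. It satisfies $\sqrt{2\delta}\le t_{\rm diss}\le2\sqrt{2\delta}$.*

The upper bound is attained by groups acting on trees, and it was left open in [2] whether it is always attained. More generally, one would like to know which values of $t_{\rm diss}$ are compatible with a given $\delta$. The ergodic theory of these actions was developed further in [8, 14], and Bernoulli analogues were studied in [4, 16]. We know of no improvement of the bounds in Theorem 1. The next two theorems determine the exact range.

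THEOREM 2. *Let $G$ be unimodular and $t>0$. For the Gaussian action with parameter $t$,*

$$\int_Ge^{-t^2\gamma(g)/8}dg<\infty\quad\Longrightarrow\quad\text{dissipativity}\quad\Longrightarrow\quad\int_Ge^{-t^2\gamma(g)/4}dg<\infty. \tag{2}$$

*Consequently,*

$$2\sqrt\delta\le t_{\rm diss}\le2\sqrt{2\delta}. \tag{3}$$

THEOREM 3. *For every $\delta\in(0,\infty)$ and every $u\in[2\sqrt\delta,2\sqrt{2\delta}]$, the group $\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ has an affine isometric action with Poincaré exponent $\delta$ and $t_{\rm diss}=u$. In particular, neither constant in (2) can be improved.*

The first implication in (2) is the known criterion from [2, 16]. The second is our main result. It assumes nothing about $\pi$ or about amenability of $G$, and it applies at $t=t_{\rm diss}$ as well. It fails without unimodularity (Remark 14).

Now let $\Gamma$ be a nonelementary discrete group of automorphisms of a locally finite tree. It has a natural affine isometric action with $\gamma(g)=d(o,go)$, where $o$ is a vertex. Theorem A of [2] gives $t_{\rm diss}=2\sqrt{2\delta}$ and leaves the critical parameter undecided. For free groups acting on their Cayley trees, it is shown in [2] that the critical action is dissipative and that the action is nonamenable for $t<2\sqrt\delta$. Amenability for $2\sqrt\delta\le t<2\sqrt{2\delta}$ is left open there, and a second phase transition at $2\sqrt\delta$ is suggested. We answer both questions for all $\Gamma$.

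THEOREM 4. *Let $\Gamma$ be a nonelementary discrete group of automorphisms of a locally finite tree. For the Gaussian action with parameter $t>0$, the following are equivalent:*

1. *the action is dissipative;*
2. *the action is amenable in the sense of Zimmer;*
3. $t\ge2\sqrt{2\delta}$.

Our starting point is the work of Kabluchko, Schlather and de Haan [12] on $G=\mathbb R^d$. They proved that the paths $y+Z_\cdot$, with $y$ drawn from the measure $e^{-y}dy$, form a translation invariant system. They then exploited this invariance by viewing each path from its top. We use the same two steps on a general group, for two correlated paths at once. A small change in the way the paths are centered then yields an inequality that Gaussian isoperimetry can control. Adding Gaussian noise in order to prove a converse bound is a known device in information theory; see Liu, van Handel and Verdú [13].

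Section 2 turns the Brown–Resnick invariance into a mass transport principle. Section 3 derives from it a general inequality, which gives Theorem 2 in Section 4. In Section 5, we prove Theorem 3 and express $t_{\rm diss}$ through Gaussian widths. Section 6 treats trees, and Section 7 collects some complements.

**2. Brown–Resnick invariance and mass transport.** As in [2], we realize the Gaussian action as a Borel action on a standard space, and we take $Z$ jointly measurable. The identities below hold a.s. for fixed group elements, which suffices by Fubini's theorem. From (1) and the cocycle relation,

$$\tau_h\tau_g=\tau_{gh},\qquad Z_h\circ\tau_g=Z_{gh}-Z_g,\qquad S\circ\tau_g=e^{-Z_g}S. \tag{4}$$

In particular, $Z_{g^{-1}}\circ\tau_g=-Z_g$.

PROPOSITION 5. *For every $g\in G$ and every measurable $F\ge0$,*

$$\mathbb E[e^{Z_g}F(\tau_g\omega)]=\mathbb EF(\omega). \tag{5}$$

PROOF. Under the measure $e^{Z_g}d\mathbb P$, the process $x\mapsto\omega(x)-t\langle c(g),x\rangle$ is isonormal, by the Cameron–Martin theorem. It remains so after composition with $\pi(g)$. □

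Equivalently, $e^{-y}dy\times\mathbb P$ is invariant under $(y,\omega)\mapsto(y+Z_g,\tau_g\omega)$. By (4), this map takes the path $h\mapsto y+Z_h$ to its translate $h\mapsto y+Z_{gh}$. Thus, Proposition 5 is the Brown–Resnick stationarity of [12], Theorem 10 and Proposition 5. For its formulation as a change of measure, see [9].

From now until Section 7, $G$ is unimodular. We need the following version of the mass transport principle of [3].

LEMMA 6. *For every measurable $F:G\times\Omega\to[0,\infty]$,*

$$\mathbb E\int_GF(g,\omega)\,dg=\mathbb E\int_Ge^{Z_g}F(g^{-1},\tau_g\omega)\,dg. \tag{6}$$

PROOF. Apply (5) to $F(g^{-1},\cdot)$ and integrate over $g$. Haar measure is invariant under inversion. □

DEFINITION 7. An *anchor* is a measurable function $w:\Omega\to[0,\infty)$ such that $\int_Gw(\tau_g\omega)\,dg=1$ a.s.

An anchor attaches to each path a probability density on $G$ that moves with the path under translations. It replaces the top point used in Section 5 of [12].

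PROPOSITION 8. *The Gaussian action is dissipative if and only if it has an anchor. In particular, it is dissipative if $G$ is countable and the set of maximizers of $Z$ is a.s. finite and nonempty.*

PROOF. If $S<\infty$ a.s., then $1/S$ is an anchor, by (4). Conversely, let $w$ be an anchor. The event $\{S=\infty\}$ is invariant, so (6), applied to $F(g,\omega)=1_{\{S=\infty\}}w(\tau_g\omega)$, gives

$$\mathbb P[S=\infty]=\mathbb E[1_{\{S=\infty\}}\,wS].$$

The variable on the right takes only the values $0$ and $\infty$, and its mean is at most $1$. Hence, both sides vanish.

For the last claim, let $A(\omega)$ be the set of maximizers. Since $A(\tau_g\omega)=g^{-1}A(\omega)$, the function $1_{\{e\in A\}}/|A|$ is an anchor. □

**3. A general inequality.** Fix $\rho\in(0,1)$. Let $\omega',\omega''$ be independent isonormal processes on $H$, and realize $\omega$ as

$$\omega=\rho\,\omega'+\sqrt{1-\rho^2}\,\omega''.$$

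For measurable $f\ge0$, the Mehler operator is given by $(P_\rho f)(\omega')=\mathbb E[f(\omega)\mid\omega']$.

PROPOSITION 9. *If $w$ is an anchor for the Gaussian action with parameter $t$, then*

$$\int_G\exp\Big(-\frac{t^2\gamma(g)}{8\rho^2}\Big)dg\le\mathbb E\,\frac1{P_\rho w}. \tag{7}$$

PROOF. We may assume that the right-hand side is finite. Let $Z'$, $\tau'$ and $S'$ be built from $\omega'$ with parameter $t'=t/\rho$. A Gaussian integration gives $\mathbb E[e^{Z'_g}\mid\omega]=e^{Z_g}$. Hence, $\mathbb E[S'\mid\omega]=S$, and Proposition 8 shows that $0<S'<\infty$ a.s.

Consider the action of $G$ on $H\oplus H$ with linear part $\pi\oplus\pi$ and cocycle $(c,0)$. At parameter $t'$, its Gaussian shift is

$$(\omega',\omega'')\mapsto(\tau'_g\omega',\ \omega''\circ\pi(g)).$$

Since $\rho t'=t$, this shift sends $\omega$ to $\tau_g\omega$; this is the rotation trick of [2]. Lemma 6 therefore applies to functions of the pair $(\omega,\omega')$, with the shift $(\tau_g,\tau'_g)$ and the density $e^{Z'_g}$.

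Define

$$R=\int_Ge^{Z'_g/2}\,dg\in(0,\infty],\qquad R_n=\min\big(R,\,n\sqrt{S'}\big),\qquad Q_n=\mathbb E[R_n^2/S'].$$

The left-hand side of (7) equals $\mathbb ER$. We have $R_n\uparrow R$ and $0<Q_n\le n^2$. The point of this truncation is that it transforms in the same way as $R$. Indeed, (4) gives

$$R_n\circ\tau'_g=e^{-Z'_g/2}R_n,\qquad S'\circ\tau'_g=e^{-Z'_g}S',\qquad Z'_{g^{-1}}\circ\tau'_g=-Z'_g. \tag{8}$$

We apply (6) twice. First, take $F(g,\cdot)=R_n^2\,w(\omega)\,e^{Z'_g}/S'$. Its integral over $G$ is $R_n^2w(\omega)$. By (8), the integrand on the right-hand side of (6) is $R_n^2\,w(\tau_g\omega)/S'$. As $w$ is an anchor, we obtain

$$\mathbb E[R_n^2\,P_\rho w]=\mathbb E[R_n^2\,w(\omega)]=Q_n. \tag{9}$$

Second, take $F(g,\cdot)=R_ne^{Z'_g/2}/S'$. Its integral over $G$ is $R_nR/S'$, and the integrand on the right-hand side of (6) is $R_ne^{Z'_g}/S'$. Thus,

$$\mathbb ER_n=\mathbb E[R_nR/S']\ge Q_n. \tag{10}$$

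By the Cauchy–Schwarz inequality and (9),

$$(\mathbb ER_n)^2\le\mathbb E[R_n^2\,P_\rho w]\;\mathbb E\frac1{P_\rho w}=Q_n\,\mathbb E\frac1{P_\rho w}.$$

In particular, $\mathbb ER_n$ is finite. Using (10) and dividing by $\mathbb ER_n>0$, we get $\mathbb ER_n\le\mathbb E[1/P_\rho w]$. Now let $n\to\infty$. □

**4. The integral test.** To reach the constant $1/4$ in (2), we need (7) at $\rho^2=1/2$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

LEMMA 10. *If $\rho^2=1/2$ and $\mathbb P[A]>3/4$, then $\mathbb E[1/P_\rho1_A]<\infty$.*

PROOF. Choosing an orthonormal basis, identify $\mathbb P$ with the standard Gaussian product measure $\mu$ on $\mathbb R^{\mathbb N}$, or on $\mathbb R^d$ if $\dim H=d$. Then,

$$f(x):=P_\rho1_A(x)=\mu(\sqrt2A-x).$$

For a Borel set $B$ and $h\in\ell^2$, the Cameron–Martin formula and the Neyman–Pearson lemma give $\mu(B-h)\ge\Phi(\Phi^{-1}(\mu(B))-\|h\|)$. Consequently,

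$$f(x+h)\ge\Phi\big(\Phi^{-1}(f(x))-\|h\|\big). \tag{11}$$

Since $\mathbb E[1-f]<1/4$, Markov's inequality provides $b>0$ such that the set $C=\{f\ge\Phi(b)\}$ has measure at least $1/2$. Let $K$ be the unit ball of $\ell^2$. By the Gaussian isoperimetric inequality [5], the set $C+yK$ has inner measure at least $\Phi(y)$ for every $y\ge0$. By (11), we have $f\ge\Phi(b-y)$ on this set.

It follows that $1/f$ is stochastically dominated by $1/\Phi(b-\max(N,0))$, where $N$ is standard normal. Therefore,

$$\mathbb E\frac1f\le\frac1{2\Phi(b)}+\int_0^\infty\frac{\varphi(y)}{\Phi(b-y)}\,dy.$$

The integrand is $O(ye^{-by})$ as $y\to\infty$, so the integral is finite. □

PROOF OF THEOREM 2. If the first integral in (2) is finite, then $\int_Ge^{Z_g/2}dg$ has finite mean. Its reciprocal is an anchor, by (4), and Proposition 8 gives dissipativity.

Conversely, suppose that the action is dissipative. Choose $k$ so large that $A=\{S\le k\}$ has probability greater than $3/4$. The anchor $w=1/S$ satisfies $w\ge1_A/k$. Proposition 9 with $\rho^2=1/2$ and Lemma 10 yield

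$$\int_Ge^{-t^2\gamma(g)/4}dg\le k\,\mathbb E\frac1{P_\rho1_A}<\infty.$$

Thus, $\delta\le t^2/4$ for all $t>t_{\rm diss}$, which is the lower bound in (3). The upper bound follows from the first implication in (2). □

**5. The value of the threshold.** The examples for Theorem 3 are sums of finite groups acting on regular simplices. The estimate (12) below is the classical error exponent for orthogonal signals [11]; we include its short proof.

PROOF OF THEOREM 3. Fix $0\le\alpha\le\beta$ with $\alpha+\beta=\delta$. For $k\ge1$, let $q_k$ be the least power of $2$ that is at least $e^{\beta k}$, and let $m_k=\lceil e^{\alpha k}\rceil$. Let $G$ be the direct sum, over $k\ge1$, of $m_k$ elementary abelian $2$-groups of order $q_k$. We call these the summands of level $k$.

Each summand $K$ of level $k$ acts on its own copy of $\ell^2(K)$, through the regular representation and the cocycle $g\mapsto\sqrt{k/2}\,(1_{\{g\}}-1_{\{e\}})$. For the direct sum of these actions, $\gamma(g)$ is the sum of the levels of the nontrivial coordinates of $g$. Hence,

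$$\sum_{g\in G}e^{-s\gamma(g)}=\prod_{k\ge1}\big(1+(q_k-1)e^{-sk}\big)^{m_k},$$

and the Poincaré exponent is $\alpha+\beta=\delta$.

The process $Z$ is a sum of independent contributions from the summands. Put $a=t\sqrt{k/2}$. A summand $K$ of level $k$ contributes $0$ at $e$ and $a(N_g-N_e-a)$ at $g\ne e$, where the $N_g$, $g\in K$, are independent standard normal variables. Call the summand *bad* if $\max_{g\ne e}N_g\ge N_e+a$, and let $p_k$ be the probability of this event.

If $\sum_km_kp_k<\infty$, only finitely many summands are bad. Then the set of maximizers of $Z$ is finite and nonempty, and the action is dissipative by Proposition 8. If $\sum_km_kp_k=\infty$, infinitely many summands are bad a.s. Then $Z_g\ge0$ for infinitely many $g$, and the action is recurrent.

We claim that, for $2\sqrt\beta<t<4\sqrt\beta$,

$$\lim_{k\to\infty}k^{-1}\log p_k=-(t/2-\sqrt\beta)^2. \tag{12}$$

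Let $b=\sqrt{2\log q_k}\sim\sqrt{2\beta k}$, so that $0<a-b<b$ for large $k$. For all real $y$,

$$\mathbb P\Big[\max_{g\ne e}N_g\ge y\Big]\le e^{-(a-b)(y-b)}.$$

This is trivial for $y\le b$. For $y>b$, it follows from $q_ke^{-y^2/2}\le e^{-b(y-b)}$. Substituting $y=N_e+a$ and averaging gives $p_k\le e^{-(a-b)^2/2}$.

On the other hand, for fixed $\varepsilon>0$, the maximum exceeds $(1-\varepsilon)b$ with probability tending to $1$. By independence, $p_k\ge\frac12\Phi((1-\varepsilon)b-a)$ for large $k$. The two bounds prove (12).

Thus, for $t\in(2\sqrt\beta,4\sqrt\beta)$, the action is recurrent below $2(\sqrt\alpha+\sqrt\beta)$ and dissipative above it. It follows that

$$t_{\rm diss}=2(\sqrt\alpha+\sqrt\beta),$$

where, in the endpoint cases $\alpha=0$ and $\alpha=\beta$, the remaining inequality comes from (3). As $\alpha$ increases from $0$ to $\delta/2$, this value covers $[2\sqrt\delta,2\sqrt{2\delta}]$. □

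Although $\delta$ does not determine the threshold, the Gaussian widths of balls do. Suppose that $G$ is countable and that all sets $\{\gamma\le n\}$ are finite. For nonempty $A\subset G$ and large integers $n$, put

$$M_n(A)=\max\{W(g):g\in A,\ \gamma(g)\le n\},\qquad a(A)=\limsup_{n\to\infty}\frac{\mathbb EM_n(A)}n.$$

PROPOSITION 11. *Under these assumptions:*

1. $\limsup_nM_n(A)/n=a(A)$ *a.s.;*
2. *if $0<t<2a(A)$, then $\limsup_nn^{-1}\max\{Z_g:g\in A,\ \gamma(g)\le n\}>0$ a.s.;*
3. $t_{\rm diss}=2a(G)$.

PROOF. Gaussian concentration [5] gives

$$\mathbb P\big[|M_n(A)-\mathbb EM_n(A)|>n^{2/3}\big]\le2e^{-n^{1/3}/2}.$$

Part 1 follows by the Borel–Cantelli lemma. The maximum in part 2 is at least $tM_n(A)-t^2n/2$, which proves part 2 and shows recurrence for $t<2a(G)$. If $t>2a(G)$, part 1 implies that $Z_g\to-\infty$ as $g$ leaves finite sets. The action is then dissipative, by Proposition 8. □

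Combining this with Theorems 2 and 3, we obtain a minoration of Sudakov type for orbits.

COROLLARY 12. *Under the same assumptions, $\sqrt\delta\le a(G)\le\sqrt{2\delta}$, and both constants are optimal.*

**6. Groups acting on trees.** Let $\Gamma$ be as in Theorem 4 and denote the tree by $T$. Its limit set $\Lambda\subset\partial T$ is infinite, and $\Gamma$ acts minimally on $\Lambda$. Choose the base vertex $o$ on a line joining two points of $\Lambda$. The components of $T\setminus\{o\}$ are called *branches*. At least two branches, $B_1$ and $B_2$, have boundaries that meet $\Lambda$.

For a vertex $v\ne o$, write $|v|=d(o,v)$, let $B(v)$ be the branch containing $v$, and let $\mathrm{Sh}(v)\subset\partial T$ be the set of ends whose ray from $o$ passes through $v$. If $go\ne o$, then

$$g\,\mathrm{Sh}(g^{-1}o)=\partial T\setminus\partial B(go). \tag{13}$$

The Gaussian space is generated by independent standard normal variables on the edges. Let $W_v$ be their sum along the path from $o$ to $v$, so that $W(g)=W_{go}$. We use the equality $t_{\rm diss}=2\sqrt{2\delta}$ from Theorem A of [2].

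The critical case is handled by an additive martingale. Such a martingale is used in [2] for regular trees. Here we weight it by a Patterson measure.

PROPOSITION 13. *If $\delta<\infty$ and $t=2\sqrt{2\delta}$, then $Z_g\to-\infty$ a.s. as $g$ leaves finite subsets of $\Gamma$.*

PROOF. Patterson's construction (see [15], Chapter 1) gives a probability measure $m$ with support $\Lambda$ that is $\Gamma$-conformal of dimension $\delta$. In particular,

$$m(\mathrm{Sh}(go))=e^{-\delta|go|}\,m(g^{-1}\mathrm{Sh}(go)).$$

By (13), the set $g^{-1}\mathrm{Sh}(go)$ contains $\partial B_1$ or $\partial B_2$. Hence, with $c_0=\min_im(\partial B_i)>0$,

$$m(\mathrm{Sh}(v))\ge c_0e^{-\delta|v|},\qquad v\in\Gamma o\setminus\{o\}.$$

Put $\lambda=t/2=\sqrt{2\delta}$ and define

$$x_v=m(\mathrm{Sh}(v))\,e^{\lambda W_v-\lambda^2|v|/2},\qquad X_n=\sum_{|v|=n}x_v.$$

Let $\mathcal F_n$ be generated by the edge variables within distance $n$ of $o$. Then $X_n$ is a nonnegative martingale, so it converges a.s. For $v=go\ne o$, we have

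$$x_v\ge c_0e^{\lambda W_v-\lambda^2|v|}=c_0e^{Z_g/2}. \tag{14}$$

Fix $\varepsilon>0$, and let $E_n$ be the event that $x_v\ge\varepsilon$ for some $v\in\Gamma o$ with $|v|=n$. We can write

$$X_{n+1}=\sum_{|u|=n+1}y_u\,e^{\lambda N_u-\lambda^2/2},$$

where the $y_u\ge0$ are $\mathcal F_n$-measurable and the $N_u$ are standard normal, independent of each other and of $\mathcal F_n$. The sum of $y_u$ over the children of $v$ is $x_v$. All vertices of $\Gamma o$ have the same degree $D$, so on $E_n$ some $y_u$ is at least $\varepsilon/D$.

Let $C$ bound the density of $e^{\lambda N_u-\lambda^2/2}$. On $E_n$, the conditional density of $X_{n+1}$ given $\mathcal F_n$ is at most $CD/\varepsilon$. Therefore, with $\eta=\varepsilon/(4CD)$,

$$\mathbb P\big[|X_{n+1}-X_n|>\eta\mid\mathcal F_n\big]\ge\tfrac12\,1_{E_n}.$$

Since $X_n$ converges, Lévy's conditional Borel–Cantelli lemma shows that only finitely many $E_n$ occur. As $\varepsilon$ was arbitrary, (14) and the finiteness of vertex stabilizers give the claim. □

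Amenability of treed equivalence relations is known to be governed by the selection of ends; see [1] and, in the nonsingular setting, the result of Tserunyan and Tucker-Drob discussed in [6]. We exclude such a selection directly, by mass transport.

PROOF OF THEOREM 4. Statement 3 implies statement 1. For $t>2\sqrt{2\delta}$, this is part of Theorem 1, and for $t=2\sqrt{2\delta}$ it follows from Propositions 8 and 13. Dissipative actions of countable groups are amenable, so statement 1 implies statement 2. It remains to prove nonamenability for $t<2\sqrt{2\delta}=t_{\rm diss}$.

Let $A_i=\{g:go\in B_i\}$, $i=1,2$. We first show that $a(A_i)=a(\Gamma)$. The set $B_i\cup\partial B_i$ is open in the compact space $T\cup\partial T$ and meets $\Lambda$. By minimality, finitely many of its translates cover $\Lambda$. Hence, finitely many sets $hA_i$ cover all but finitely many elements of $\Gamma$.

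The process $W(h\,\cdot)-W(h)$ has the law of $W$, and $|\gamma(hg)-\gamma(g)|\le\gamma(h)$. Thus, $a(hA_i)=a(A_i)$. Part 1 of Proposition 11 shows that the value of $a$ on a finite union is the maximum of its values on the parts. This proves $a(A_i)=a(\Gamma)$. Parts 2 and 3 of that proposition now give

$$\limsup_{n\to\infty}n^{-1}\max\{Z_g:g\in A_i,\ |go|\le n\}>0\qquad\text{a.s.},\quad i=1,2. \tag{15}$$

Suppose that the action is amenable. Since $\partial T$ is a compact metrizable $\Gamma$-space, there is a measurable family of probability measures $\nu_\omega$ on $\partial T$ with $\nu_{\tau_g\omega}=g^{-1}\nu_\omega$ a.s. ([18], Section 4.3). For $n\ge1$, put

$$F(g,\omega)=1_{\{|go|=n\}}\,\nu_\omega(\mathrm{Sh}(go)).$$

The shadows of distinct vertices at distance $n$ are disjoint, so $\sum_gF(g,\omega)\le|\Gamma_o|$, where $\Gamma_o$ is the stabilizer of $o$. By (6) and (13),

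$$\mathbb E\sum_{g:\,|go|=n}e^{Z_g}\big(1-\nu_\omega(\partial B(go))\big)\le|\Gamma_o|.$$

By Markov's inequality and the Borel–Cantelli lemma, this sum is a.s. at most $n^2$ for all large $n$. For each $\omega$, one of the disjoint sets $\partial B_1,\partial B_2$ has $\nu_\omega$-measure at most $1/2$. For the corresponding $i$, we obtain $e^{Z_g}\le2|go|^2$ for all but finitely many $g\in A_i$. This contradicts (15). □

**7. Extensions and remarks.** We first show that the lower bound of Theorem 1 is attained once unimodularity is dropped.

REMARK 14. Let $G$ be the stabilizer of an end in the automorphism group of the $(q+1)$-regular tree, $q\ge2$. Then $\delta=\log q$ and $t_{\rm diss}=\sqrt{2\delta}$.

PROOF. The group is vertex-transitive with compact stabilizers, so $\delta=\log q$. Put $Z_v=tW_v-t^2|v|/2$. For a nonunimodular group, $S$ must be formed with right Haar measure. Up to a constant factor, this gives

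$$S=\sum_vq^{k(v)-l(v)}e^{Z_v},$$

where the path from $o$ to $v$ takes $k(v)$ steps towards the fixed end and then $l(v)$ steps away from it. Let $u_k$ be the $k$th vertex on the ray to that end. Then,

$$S=\sum_{k\ge0}q^ke^{Z_{u_k}}Y_k,\qquad Y_k=\sum_{v:\,k(v)=k}q^{-l(v)}e^{Z_v-Z_{u_k}}.$$

Let $t^2>2\log q$, and choose $p\in(0,1)$ with $pt^2>2\log q$. We have

$$\mathbb EY_k^p\le\sum_{l\ge0}\exp\{(1-p)\,l\,(\log q-pt^2/2)\}<\infty,$$

uniformly in $k$. Hence, $Y_k$ grows subexponentially a.s., while $q^ke^{Z_{u_k}}$ decays exponentially by the law of large numbers. Thus, $S<\infty$ a.s. The reverse inequality for $t_{\rm diss}$ is part of Theorem 1. □

REMARK 15. Take $G=\mathbb R^d$ and $t=1$. A measurable Brown–Resnick field has a mixed moving maxima representation if and only if $S<\infty$ a.s.; see [10, 17]. A sufficient condition was given in [12], and [17] asks for general classes of variograms with this property. Theorem 2 shows that $\int e^{-\gamma(x)/4}dx<\infty$ is necessary, for every continuous variogram.

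REMARK 16. There is a quantitative form of the second implication in (2). Borell's reverse hypercontractive inequality [5a] states that $\|P_\rho f\|_q\ge\|f\|_p$ for $f\ge0$, $q<p<1$ and $\rho^2\le(1-p)/(1-q)$. Take $q=-1$, $p\in(0,1)$ and $\rho^2=(1-p)/2$ in (7). For every anchor $w$ on a unimodular group, we get

$$\mathbb Ew^p\le\Big(\int_G\exp\Big(-\frac{t^2\gamma(g)}{4(1-p)}\Big)dg\Big)^{-p}.$$

For example, let a lattice $L\subset\mathbb R^d$ with Voronoi cell $V$ act by translations. Then $1_{\{\omega/t\in V\}}$ is an anchor, so

$$\mathbb P[\omega/t\in V]\le\Big(\sum_{x\in L}e^{-t^2\|x\|^2/(4(1-p))}\Big)^{-p}.$$

The bounds in [7] compare this probability with the sums of $e^{-t^2\|x\|^2/2}$ and of $e^{-t^2\|x\|^2/8}$, whose scales differ by a factor of $2$. At the price of the exponent $p$, our inequality reduces this factor to $\sqrt{2/(1-p)}$.

REMARK 17. Theorem 2 excludes dissipativity at $t=2\sqrt\delta$ whenever $\int_Ge^{-\delta\gamma(g)}dg=\infty$, and Theorem 4 decides the critical case for trees. We do not have a criterion that decides the behavior at $t=t_{\rm diss}$ for every action.
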